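\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\g}{\mathfrak g}
\newcommand{\kk}{\mathfrak k}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}

\title{Complete control of a leaderless swarm\\ by a single homotopy parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the kinetic swarming model of Justh and Krishnaprasad. Morgan and Schwartz showed by simulation that a homotopy parameter can split such a swarm in two and reassemble it, using leaders for the split and global coupling for the reassembly. We prove that the parameter alone can control the whole swarm. The agents are identical, memoryless and coupled only within a finite range, and the parameter takes just two values. For any number of agents, all positions and headings can be steered exactly, without collisions, between any two safely separated states. The only exceptions are rotationally symmetric states and an explicit set of rigid formations. One additional coupling term, arbitrarily weak, reduces the exceptions to those that obstruct every anonymous local law. We also show that subswarms can be led along independent paths around barriers of any shape, and we give an explicit feedback law for the parameter.
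\end{abstract}

\section{Introduction}

As the vehicles in a swarm become smaller and more numerous, it becomes impractical to command them one at a time. An operator may be able to do no more than broadcast one signal, to which all vehicles respond by the same rule. It is then important to know which collective motions can still be produced.

Morgan and Schwartz \cite{MS05} studied switching between collective motions in the unit speed model of \cite{JK04}. They used a homotopy parameter to pass from globally coupled swarming to locally coupled leader following. In their simulations a swarm splits behind two leaders with different steering programs, and merges when global coupling is restored. They point out two limitations. Their law cannot reunite the clusters if the coupling is local throughout, and it depends on distinguished leaders. They propose a symmetric law as a goal for further work.

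The robotics community has since developed several ways to control many agents with a common input, most of which build in a means of telling the agents apart. Becker \emph{et al.} control the positions of robots that turn at different rates \cite{BOBM14}, or that can be pushed against an obstacle \cite{BHWRM13}. Li \emph{et al.} \cite{LZP22} give each robot an on-board address, and Jang \emph{et al.} \cite{JCX26} broadcast a field that varies in space. Salehizadeh and Diller \cite{SD20} use the forces between magnetic microrobots to control small teams. The idea of using the coupling itself for this purpose is also central here.

In control theory, Dorsz and Glass \cite{DG22} and Mertz \emph{et al.} \cite{MNR26} prove exact controllability of particle systems with singular interactions, by driving one distinguished particle. The closest result for indistinguishable particles is that of Agrachev and Letrouit \cite{AL24}. They show that two generic vector fields that are equivariant under a compact group give controllability within each stratum of states of the same symmetry. Their fields may be followed backward in time. Since the fields are generic, the theorem does not cover pairwise or finite range coupling, a speed constraint, or any specified model.

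In this article we give an explicit homotopy law with no leaders, labels, memory or long range coupling. We determine exactly the safe states on which it is controllable, for every number $n$ of agents and all positive gains. One broadcast bit controls all $3n$ degrees of freedom. In particular, the swarm can be split according to any prescribed partition, and reunited after the clusters have lost contact. We know of no earlier exact controllability theorem for identical, locally coupled agents in free space under one common scalar input.

The paper is organized as follows. Section 2 describes the model and two obstructions that apply to every local law. Section 3 introduces the homotopy law and states the main theorem, which is proved in Section 4. Section 5 treats barrier avoidance and feedback, and a discussion follows.

\section{The kinetic model and its symmetries}

\subsection{Equations of motion}

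We identify the plane with $\mathbb C$ and write $a\cdot b=\operatorname{Re}(a\bar b)$. Each of $n\ge2$ agents has a position $r_k$, a heading $\theta_k$ and a Frenet frame $x_k=e^{i\theta_k}$, $y_k=ix_k$. It moves according to
\begin{equation}
\dot r_k=x_k,\qquad \dot\theta_k=u_k .
\end{equation}
With $r=r_{jk}=r_k-r_j$ and $\rho=\rho_{jk}=|r_{jk}|$, the influence of agent $j$ on agent $k$ is
\begin{equation}\label{eq:pair}
u_{jk}=-\eta\frac{(r\cdot x_k)(r\cdot y_k)}{\rho^2}-f(\rho)\frac{r\cdot y_k}{\rho}+\mu\,x_j\cdot y_k+\beta\frac{r\cdot x_k}{\rho},
\end{equation}
where $f(\rho)=\alpha(1-r_0^2/\rho^2)$. The constants $\alpha,\eta,\mu,r_0>0$ and $\beta\in\mathbb R$ are arbitrary. The case $\beta=0$ is the law of \cite{JK04} used in \cite{MS05}. The purpose of the last term is explained in Section 3.

The coupling is made local by setting
\begin{equation}\label{eq:g}
g_k=\sum_{j\ne k}c(\rho_{jk})u_{jk},\qquad
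c(\rho)=\begin{cases}e^{-\varepsilon/(w^2-\rho^2)},&\rho<w,\\0,&\rho\ge w,\end{cases}
\end{equation}
with any $w,\varepsilon>0$. This smooth cutoff tends to the sharp cutoff of \cite{MS05} as $\varepsilon\to0$.

\subsection{Obstructions common to all local laws}

Call a law \emph{anonymous and local} if $u_k$ depends only on a broadcast signal and on the unordered set of positions and headings, in the frame of agent $k$, of the agents closer than $w$. The rule must be the same for all $k$, and we assume that solutions are unique.

A state is \emph{symmetric} if some rigid motion other than the identity permutes the agents, headings included. Rigid motions preserve orientation throughout. A state is \emph{parallel} if all headings agree. It is \emph{frozen} if it is parallel and all distances are at least $w$. A parallel state is never symmetric, since no nonzero translation preserves a finite set.

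\begin{proposition}\label{prop:obs}
Under any anonymous local law and any signal, no trajectory enters or leaves the set of symmetric states or the set of frozen states.
\end{proposition}

\begin{proof}
Rigid motions and relabelings map solutions to solutions. By uniqueness, a symmetry that holds at one time holds at all times. In a frozen state no agent sees another, so all agents steer alike and their relative positions stay constant, in both directions of time.
\end{proof}

The first obstruction is well known from pattern formation by anonymous robots \cite{SY99}.

\section{The leaderless homotopy control law}

Fix a curvature $s>0$. Every agent uses the law
\begin{equation}\label{eq:law}
u_k(\lambda)=(1-2\lambda)\,g_k+2\lambda s,\qquad 0\le\lambda\le1 .
\end{equation}
This is the leader law of \cite{MS05}, localized, given to all agents with the same steering program, and continued to twice its parameter range. At $\lambda=0$ it is the local swarming law. At $\lambda=\frac12$ every agent flies a circle of radius $1/s$, and for $\lambda>\frac12$ the coupling is reversed.

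As in \cite{SPL07,PSBF07}, we use the centers $p_k=r_k+y_k/s$ of these circles as coordinates, and write $q_k=(p_k,\theta_k)$ and $q=(q_1,\dots,q_n)$. The \emph{gap} of a pair is
\[
m_{jk}=|p_k-p_j|-|x_k-x_j|/s .
\]
When positive, it is the least distance between the two agents if $\lambda$ is held at $\frac12$. Fix a clearance $d$ with $0\le d<w$, and define the safe states by
\[
\Omega=\{q:\ m_{jk}>d\ \text{for all } j\ne k\}.
\]
All distances exceed $d$ on $\Omega$. A parallel pair has $m_{jk}=\rho_{jk}$, and every pair has $m_{jk}\ge\rho_{jk}-4/s$. A pair with $m_{jk}<w$ is a \emph{link}, and a link is \emph{oblique} if the two headings differ. The \emph{clusters} of a state are the connected components of its graph of links.

One more class of states must be set aside. Let $g_k^\parallel$ be the part of $g_k$ due to agents with the same heading as $k$. Such agents keep their relative positions on the circles. After a turn through an angle $t$, Eq.~\eqref{eq:pair} gives
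\begin{equation}\label{eq:par}
g_k^\parallel(t)=F_k\cdot(e^{it}x_k)+2\operatorname{Re}(N_ke^{2it}),
\end{equation}
where, with sums over the $j\neq k$ such that $\theta_j=\theta_k$,
\[
F_k=\sum_j\frac{c(\rho_{jk})}{\rho_{jk}}\bigl(\beta+if(\rho_{jk})\bigr)r_{jk},\qquad
N_k=\frac{\eta x_k^2}{4i}\sum_jc(\rho_{jk})\frac{\bar r_{jk}^{\,2}}{\rho_{jk}^2}.
\]
Summing over all agents with a given heading, we have
\begin{equation}\label{eq:virial}
\sum_kF_k=0,\qquad \sum_kF_k\cdot r_k=\beta\sum_{j<k}c(\rho_{jk})\rho_{jk}.
\end{equation}
A parallel state is \emph{rigid} if \eqref{eq:par} is independent of $k$ for every $t$. Equivalently, all $F_k$ vanish and all $N_k$ agree. In a rigid state the agents steer alike for every $\lambda$ and every common heading, so the formation never changes.

For $\beta=0$, two parallel agents at distance $r_0$ form a rigid state. For $\beta\ne0$, Eq.~\eqref{eq:virial} shows that the rigid states are exactly the frozen ones. This is the purpose of the last term in \eqref{eq:pair}.

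\begin{theorem}\label{thm:main}
Let $n\ge2$ and $0\le\lambda_0<\frac12<\lambda_1\le1$. Let $\Omega^*$ be the set of states in $\Omega$ that are neither symmetric nor rigid. For any $q,q'\in\Omega^*$ there is a signal $\lambda(t)\in\{\lambda_0,\lambda_1\}$, with finitely many switches, under which the law \eqref{eq:law} steers $q$ exactly to $q'$ in finite time without leaving $\Omega$. No signal joins a symmetric or rigid state to a state of $\Omega^*$, in either direction.
\end{theorem}

For $\beta\neq0$ the excluded states are those of Proposition~\ref{prop:obs}. Hence no anonymous local law, with any number of broadcast inputs, is controllable on a subset of $\Omega$ that properly contains $\Omega^*$.

For splitting and merging, take any partition of the agents. Give each part its own heading and any formation with spacing greater than $d$, and place the parts anywhere, more than $d+4/s$ apart. Unless this state is symmetric or rigid, it can be reached from any state of $\Omega^*$. The original swarm can then be restored, however far apart the clusters are.

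The theorem also respects a curvature limit. If $d>0$, a packing bound gives $|g_k|\le B$ on $\Omega$, with $B$ independent of $n$. Thus $|u_k-s|\le|1-2\lambda|(B+s)$. With $\lambda_0,\lambda_1$ near $\frac12$, any vehicle whose maximal curvature exceeds $s$ can fly the maneuver.

\section{Controllability of the homotopy law}

We first show that the timing of the signal can select the agents that see a neighbor in a given relative position and heading. We then show that, outside the parallel states, two agents can remain indistinguishable in this sense only if the swarm is symmetric.

\subsection{Orbits and switching signals}

We rescale length and time so that $s=1$, which preserves the form of the law. With $v=1-2\lambda$ the equations become
\[
\dot p_k=-v(g_k-1)x_k,\qquad \dot\theta_k=1+v(g_k-1),
\]
which we write as $\dot q=X+vY$. The flow $\Phi_t$ of $X$ adds $t$ to every heading. It has period $2\pi$ and preserves all gaps.

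We regard $q_k$ as an element of $G=SE(2)$, with product $(p,\theta)(z,\phi)=(p+e^{i\theta}z,\theta+\phi)$ and Lie algebra $\g=\mathbb C\times\mathbb R$. An element $(z_k,\omega_k)_k$ of $\g^n$ is identified with the left-invariant vector field $\dot p_k=z_kx_k$, $\dot\theta_k=\omega_k$. Let $I=\{1,\dots,n\}$. For $S\subset I$ and $\xi\in\g$, let $\xi_S\in\g^n$ have entry $\xi$ for $k\in S$ and zero otherwise, and put $\g_S=\{\xi_S:\xi\in\g\}$. The pullback of $Y$ by $\Phi_t$ is
\begin{equation}
Y_t(q)=\bigl((g_k(\Phi_tq)-1)\,\xi(t)\bigr)_k,\qquad \xi(t)=(-e^{it},1).
\end{equation}

Throughout, $\Omega'$ is any open subset of $\Omega$ that is invariant under $\Phi$. The \emph{orbit} of a point under a family of smooth vector fields on $\Omega'$ is the set reached by following their flows within $\Omega'$, forward or backward. We use the orbit theorem \cite{Su73}: each orbit is a connected immersed submanifold, and its tangent space is spanned by the pushforwards of the fields under compositions of their flows. In particular, every $Y_t$ is tangent to the orbits of $\{X,Y\}$.

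The next lemma combines standard arguments on periodic drift \cite{Ju97} and on the stability of reachability \cite{Su76}.

\begin{lemma}\label{lem:switch}
If an orbit of $\{X,Y\}$ in $\Omega'$ is open, then any of its points can be steered to any other within $\Omega'$ by finitely many switches between $\lambda_0$ and $\lambda_1$.
\end{lemma}

\begin{proof}
Let $q,q'$ lie in the orbit. Choose a basis at $q$ of vectors $P_*Z$, where $Z\in\{X,Y\}$ and $P$ is a composition of flows. Apply to $q$ the $3n$ corresponding flows $Pe^{t_jZ}P^{-1}$, followed by a fixed composition of flows taking $q$ to $q'$. This gives a diffeomorphism $\Psi$ from a small closed ball in $\mathbb R^{3n}$ onto a neighborhood of $q'$, with $\Psi(0)=q'$. It consists of finitely many flows of $X$ and $Y$, with durations continuous on the ball. By periodicity the durations for $X$ may be taken positive.

The available fields are $X_j=X+v_jY$, $j=0,1$, where $v_0>0>v_1$. First replace each $e^{tY}$ by
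\[
\bigl(e^{(2\pi-\tau/N)X}e^{(\tau/N)X_j}\bigr)^N,
\]
with $j$ chosen so that $\tau=t/v_j\ge0$. Then write $X=aX_0+(1-a)X_1$ with $0<a<1$, and replace each $e^{tX}$ by
\[
\bigl(e^{atX_0/N'}e^{(1-a)tX_1/N'}\bigr)^{N'}.
\]
Take $N$, and then $N'$, large. By the product formula, the resulting continuous map is uniformly close to $\Psi$. Its trajectories stay near the compact subset of $\Omega'$ formed by the original trajectories and their images under $\Phi$. By Brouwer's theorem, any continuous map close enough to $\Psi$ takes the value $q'$.
\end{proof}

\subsection{Selecting agents by their neighbors}

The \emph{pose} of $j$ seen from $k\ne j$ is $R_{kj}=q_k^{-1}q_j\in G$. It determines both $u_{jk}$ and the gap. For $R\in G$, put
\[
S_R(q)=\{k:\ R_{kj}=R\text{ for some }j\}.
\]
For each $k$ there is at most one such $j$. Let $V(q)$ be the span of the vectors $Y_t(q)$, $t\in\mathbb R$.

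\begin{lemma}\label{lem:sep}
Let $q\in\Omega$. If $R$ is the pose of an oblique link, then $\g_{S_R(q)}\subset V(q)$. Moreover $Z_t=((g_k^\parallel(t)-1)\xi(t))_k$ lies in $V(q)$ for every $t$.
\end{lemma}

\begin{proof}
Put $\zeta=e^{it}$. For a nonparallel pair, write $\Delta p=p_k-p_j$ and $\Delta x=x_k-x_j$. Along $\Phi_tq$ we have $r_{jk}=\Delta p-i\zeta\Delta x$, so
\begin{equation}\label{eq:rho}
\rho^2=|\Delta p|^2+|\Delta x|^2-i\zeta\,\Delta x\,\overline{\Delta p}+i\zeta^{-1}\overline{\Delta x}\,\Delta p .
\end{equation}
Since $|\Delta p|>|\Delta x|>0$, this function of $\zeta$ determines $|\Delta x|$ and $\Delta p/\Delta x$. The first gives the relative heading up to sign, and the second then gives the relative position of the centers. Thus two nonparallel pairs have the same function $\rho^2$ exactly when their poses are equal or mutually inverse. We group such pairs into classes.

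The exponents $E=-\varepsilon/(w^2-\rho^2)$ are nonconstant rational functions of $\zeta$ that vanish at infinity. Hence the exponents of two classes never differ by a constant. It is classical that the functions $1$ and $e^E$ are then linearly independent over the algebraic functions. Indeed, divide a shortest relation by one of its terms and differentiate. This gives a shorter relation unless the exponential of a nonconstant rational function is algebraic, which its essential singularity rules out.

Let $(\psi_k)_k$ be a covector that annihilates $V(q)$. Put $P_k=\psi_k(\xi(t))$ and $P_S=\sum_{k\in S}P_k$, which are rational in $\zeta$. Then
\begin{equation}\label{eq:rel}
\sum_kP_k(t)\bigl(g_k(\Phi_tq)-1\bigr)=0 .
\end{equation}
Let $R=R_{kj}$ be the given pose. Choose an interval of $t$ on which $\rho_{jk}<w$ and no nonparallel pair has $\rho=w$. There \eqref{eq:rel} is a relation of the kind just described, in which parallel pairs contribute only to the coefficient of $1$. So the coefficient of the class of $R$ vanishes. With $a=u_{jk}(\Phi_tq)$ and $b=u_{kj}(\Phi_tq)$, this says
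\begin{equation}\label{eq:ab}
P_{S_R}\,a+P_{S_{R^{-1}}}\,b=0\quad(x_j\ne-x_k),\qquad P_{S_R}\,a=0\quad(x_j=-x_k).
\end{equation}
The second case is the case $R=R^{-1}$.

By \eqref{eq:pair}, $a=a_0+a_1/\rho$ and $b=b_0+b_1/\rho$ with $a_0,a_1,b_0,b_1$ rational in $\zeta$. As $\zeta\to\infty$, the products $r\cdot x_k$ and $r\cdot y_k$ along $\Phi_tq$ are asymptotic to $\frac12\zeta\overline{\Delta p}\,x_k$ and $\frac i2\zeta\overline{\Delta p}\,x_k$, and $f\to\alpha$. Therefore
\begin{align*}
a_0&\sim\frac{\eta\,\overline{\Delta p}}{4\Delta x}\,x_k^2\,\zeta, & a_1&\sim\frac{\beta-i\alpha}2\,\overline{\Delta p}\,x_k\,\zeta,\\
b_0&\sim\frac{\eta\,\overline{\Delta p}}{4\Delta x}\,x_j^2\,\zeta, & b_1&\sim-\frac{\beta-i\alpha}2\,\overline{\Delta p}\,x_j\,\zeta .
\end{align*}
So $a_1\not\equiv0$, and the coefficient of $\zeta^2$ in $a_0b_1-a_1b_0$ is a nonzero multiple of $x_j+x_k$.

The function $\rho$ is not rational, because \eqref{eq:rho} has a simple pole at infinity. Hence \eqref{eq:ab} holds separately for $(a_0,b_0)$ and $(a_1,b_1)$, and in both cases we get $P_{S_R}\equiv0$. The vectors $\xi(t)$ span $\g$, so the covector annihilates $\g_{S_R}$. This proves the first claim. Subtracting the contributions of all oblique links from $Y_t$ leaves $Z_t$.
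\end{proof}

\begin{lemma}\label{lem:common}
Let $O$ be an orbit of $\{X,Y\}$ in $\Omega'$. Then $\g_I$ is tangent to $O$, and $F_1=\dots=F_n=0$ on a dense subset of $O$.
\end{lemma}

\begin{proof}
Let $U$ be an open subset of $O$ on which the partition of the agents by heading is constant. The union of such sets is dense, because the number of distinct headings is lower semicontinuous. By continuity it is enough to work on $U$.

Since $Z_t$ is tangent to $U$, agents with the same heading have the same function \eqref{eq:par}. By \eqref{eq:virial}, they have $F_k=0$ and a common value of $N_k$. The entries of $Z_t$ are then
\[
z_k=e^{it}-\bar N_ke^{-it}-N_ke^{3it},\qquad \omega_k=2\operatorname{Re}(N_ke^{2it})-1 .
\]
Taking Fourier components, we find that the following fields are tangent to $U$ for all $b,b'\in\mathbb C$:
\begin{equation}\label{eq:three}
(b-\bar N_k\bar b,\,0)_k,\qquad (0,\,\operatorname{Re}(b'N_k))_k,\qquad (bN_k,\,0)_k .
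\end{equation}
A translation field $(bN_k^l\bar N_k^m,0)_k$ moves parallel agents together, so it leaves each $N_k$ fixed. Along the second field in \eqref{eq:three} we have $\dot x_k=i\omega_kx_k$ and $\dot N_k=2i\omega_kN_k$. The bracket of the two is therefore the translation field
\[
z_k=i(2l-2m+1)\operatorname{Re}(b'N_k)\,bN_k^l\bar N_k^m .
\]
The integer factor is odd, hence nonzero. Adding and subtracting the results for $(b,b')$ and $(ib,ib')$ raises either $l$ or $m$ by one. Starting from the third field in \eqref{eq:three}, we obtain all these translation fields with $l\ge1$.

At a given point of $U$, choose a polynomial $Q$ with $Q(0)=0$ and $Q(|N_k|^2)=1$ whenever $N_k\ne0$. Then $\bar N_k=\bar N_kQ(|N_k|^2)$ for all $k$, so $(\bar N_k\bar b,0)_k$ is tangent there. Adding the first field in \eqref{eq:three} gives $(b,0)_I$. Finally, $X=(0,1)_I$.
\end{proof}

Let $\cW$ be the family consisting of the fields in $\g_I$ and the fields
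\begin{equation}
W_{\chi,\xi}(q)=\Bigl(\sum_{j\ne k}\chi(R_{kj})\,\xi\Bigr)_k=\sum_R\chi(R)\,\xi_{S_R(q)} .
\end{equation}
Here $\xi\in\g$, and $\chi$ is a smooth real function with compact support in the open set of poses of oblique links. By Lemmas \ref{lem:sep} and \ref{lem:common}, these fields are tangent to every orbit of $\{X,Y\}$. An integral curve of such a field stays locally in the orbit of each of its points, and hence stays in one orbit. So every orbit of $\cW$ is contained in an orbit of $\{X,Y\}$.

\subsection{Structure of the orbits}

Let $\cS$ be a family of subsets of $I$ that contains $I$. Write $j\sim k$ if no set in $\cS$ separates $j$ from $k$, and call the equivalence classes \emph{blocks}. Let $\kk$ be the Lie algebra generated by the $\g_S$, $S\in\cS$, and let $K\subset G^n$ be its connected group.

The bracket of a rotation on $S$ with a translation on $S'$ is a translation on $S\cap S'$. Hence $\kk$ consists of the $(z,\omega)$ with $z$ constant on blocks and $\omega$ in the span of the indicator vectors of $\cS$. This span is rational, so $K$ is closed.

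A point of a coset $L=qK$ is \emph{generic} if every equality $R_{kj}=R_{lm}$ or $\theta_j=\theta_k$ that holds there holds on all of $L$. By analyticity, generic points are dense in $L$. If $\theta_j=\theta_k$ on $L$, then $j\sim k$. We put
\[
S_{kj}(L)=\{l:\ R_{lm}=R_{kj}\text{ on all of $L$, for some }m\}.
\]
Property (ii) below is analogous to the balanced equivalence relations of coupled cell networks \cite{SGP03}.

\begin{lemma}\label{lem:coset}
Let $O$ be an orbit of $\cW$ in $\Omega'$, and let $\Gamma$ be the graph of pairs that form an oblique link at some point of $O$. For a suitable $\cS$, the orbit $O$ is an open subset of a coset $L$ of $K$, and the following hold.
\begin{enumerate}
\item[(i)] $S_{kj}(L)\in\cS$ for every edge $\{j,k\}$ of $\Gamma$.
\item[(ii)] If $k\sim l$, the rigid motion $h=q_lq_k^{-1}$ is constant on $L$. For each neighbor $j$ of $k$ in $\Gamma$, there is a neighbor $m$ of $l$ with $m\sim j$ and $q_m=hq_j$ on $L$.
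\end{enumerate}
\end{lemma}

\begin{proof}
For each nonempty open subset of $O$, consider the family of sets $S$ such that $\g_S$ is tangent to $O$ throughout that subset. Let $\cS$ be such a family of greatest cardinality. It contains $I$ and is closed under disjoint unions. Let $U$ be the largest open subset of $O$ on which all $\g_S$, $S\in\cS$, are tangent. Then $\kk$ is tangent to $U$, so each $q\in U$ has a neighborhood in $qK$ that lies in $U$.

We first show that $S_R(q)\in\cS$ whenever $R$ is the pose of an oblique link at $q\in U$. Choose $q'\in U$ near $q$ at which the number of distinct poses is locally maximal. The equalities among poses are constant near $q'$ in $O$. For each oblique link at $q'$, with pose $R'$, the space $\g_{S_{R'}(q')}$ therefore consists of values of fields in $\cW$ at every nearby point of $O$. By maximality, $S_{R'}(q')\in\cS$. Now $S_R(q)$ is the disjoint union of these sets over the poses $R'$ near $R$, so it too belongs to $\cS$.

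Applying this at a generic point of $qK$ near $q$, we obtain
\begin{equation}\label{eq:star}
S_{kj}(qK)\in\cS\quad\text{whenever $\{j,k\}$ is an oblique link at }q\in U.
\end{equation}

Next we show that $U=O$. Let $q(t)$ be an integral curve of $W\in\cW$ that lies in $U$ for $t<t^*$. If $W=W_{\chi,\xi}$, choose a neighborhood $B$ of $q(t^*)$ in $\Omega'$ such that every pair that contributes to $W$ somewhere in $B$ is an oblique link throughout $B$. This is possible because $\chi$ has compact support. For $q\in U\cap B$, the field $W$ on $qK\cap B$ is a combination of the vectors $\xi_{S_{kj}(qK)}$ over such pairs. By \eqref{eq:star} it is tangent to $qK$. The same is clear if $W\in\g_I$.

For $t$ close to $t^*$, the flow of $W$ for time $t^*-t$ thus maps a small piece of the coset through each point of $U$ near $q(t)$ into the same coset. Its differential at these points carries $\kk$ to $\kk$. The flow is also a local diffeomorphism of $O$. Hence $\kk$ is tangent to $O$ near $q(t^*)$, and $q(t^*)\in U$. So $U$ is invariant under all the flows, and $U=O$.

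All fields in $\cW$ now take values in $\kk$ on $O$. Therefore $O$ lies in one coset $L$ and is open in it, and \eqref{eq:star} gives (i).

For (ii), $K$ multiplies $q_k$ and $q_l$ on the right by the same element, so $h$ is constant. Since $k\in S_{kj}(L)\in\cS$, we also have $l\in S_{kj}(L)$. Thus $R_{lm}=R_{kj}$ on $L$ for some $m$, which gives $q_m=hq_j$ and $\{l,m\}\in\Gamma$. A set in $\cS$ separating $m$ from $j$ would let one of them move without the other, so $m\sim j$.
\end{proof}

Let $\Lambda\subset\Omega$ be the set of states in which no rigid motion, other than the identity, carries a cluster onto itself or onto another cluster.

\begin{lemma}\label{lem:local}
If $q\in\Lambda\cap\Omega'$ and all links of $q$ are oblique, then the orbit of $q$ under $\cW$ in $\Omega'$ is open.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:coset}. If $k\sim l$, repeated use of (ii) along the links of $q$ shows that $h$ maps the cluster of $k$ into that of $l$, and $h^{-1}$ does the reverse. Since $q\in\Lambda$, we get $k=l$. So the blocks are single agents. The centers therefore vary independently on $L$, and no two agents are parallel on all of $L$.

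It follows that $R_{lm}=R_{kj}$ on $L$ only if $\{l,m\}=\{k,j\}$. For a link $\{j,k\}$ we thus have $S_{kj}(L)=\{k\}$, unless $x_j=-x_k$ on $L$, in which case $S_{kj}(L)=\{j,k\}$. Each agent has at most one link of the second kind.

If $k$ has a link of the first kind, then $\g_{\{k\}}\subset\kk$ by (i). Suppose its only link $\{j,k\}$ is of the second kind. Then $j$ has another link, since otherwise a half turn would carry the cluster $\{j,k\}$ onto itself. So $\g_{\{j\}}$ and $\g_{\{j,k\}}$ lie in $\kk$, and hence so does $\g_{\{k\}}$. At most one agent has no link, because $q\in\Lambda$, and for that agent we subtract from $\g_I$. Therefore $\kk=\g^n$.
\end{proof}

\subsection{Bringing separated clusters into contact}

Lemma~\ref{lem:local} does not cover, for example, two congruent clusters far apart. These respond identically to the signal until they meet other agents. We must show that such meetings can be arranged without violating the clearance.

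\begin{lemma}\label{lem:global}
If a state of $\Omega$ is neither symmetric nor parallel, its orbit under $\cW$ in $\Omega$ is open.
\end{lemma}

\begin{proof}
The symmetric states and the parallel states are both invariant under $\cW$. Among the remaining orbits, let $O$ have the least dimension. It is enough to show that $O$ is open.

Take $L$, $\Gamma$ and the blocks from Lemma~\ref{lem:coset}, and fix a generic $q\in O$. Let $o_k$ be the mean of the centers, at $q$, over the component of $\Gamma$ that contains $k$. If $k\sim l$, then by (ii) the motion $q_lq_k^{-1}$ carries the component of $k$ onto that of $l$. Hence $\bar x_k(p_k-o_k)$ is constant on blocks. Let $A\subset L$ be the complex affine space of states with the headings of $q$ and with centers
\[
p_k=o_k+a_kx_k,\qquad a\in\mathbb C^n\text{ constant on blocks}.
\]
It contains $q$. Let $A_0$ be the component of $A\cap\Omega$ that contains $q$.

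\emph{Step 1: $O\cap A_0$ is dense in $A_0$.} No state of $A$ is parallel. A state is symmetric when $R_{\sigma(k)\sigma(j)}=R_{kj}$ for all $j\ne k$ and some permutation $\sigma\ne\mathrm{id}$. At fixed headings these conditions are complex affine, and they fail at $q$. So the symmetric states form a finite union of subspaces of $A$ of real codimension at least two. Their complement $A_1$ in $A_0$ is connected and dense.

The set $O\cap A_1$ is open in $A_1$. Let $q'\in A_1$ lie in its closure. The closure of $O$ in $\Omega$ is invariant under $\cW$ and lies in the closed set $L$, so the orbit of $q'$ lies in $L$. By the choice of $O$, this orbit has dimension at least $\dim L$. It is therefore open in $L$ and meets $O$, so $q'\in O$. Hence $A_1\subset O$.

\emph{Step 2: description of $A_0$.} For a pair $e=(j,k)$, put $\Delta_e=x_k-x_j$, $\tau_e=o_k-o_j$ and $\ell_e(a)=a_kx_k-a_jx_j$. Then $p_k-p_j=\tau_e+\ell_e(a)$. Call $e$ \emph{internal} if $j$ and $k$ lie in the same component of $\Gamma$, and \emph{external} otherwise. An internal pair has $\tau_e=0$, and $\ell_e\ne0$ because $q\in\Omega$. Thus $A_0$ is contained in
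\[
D=\{a:\ |\ell_e(a)|>d+|\Delta_e|\text{ for all internal }e\}.
\]
The set $D$ is connected. Indeed, two of its points can be joined by a path that avoids the complex hyperplanes $\ell_e=0$. A large multiple of this path lies in $D$, and its ends are joined to the given points by radial segments in $D$.

A nonparallel external pair is never linked on $O$, so by Step 1 its gap is at least $w$ on $A_0$. A parallel external pair lies in one block, since $q$ is generic, so its gap is constant on $A$. The external gaps therefore stay above a constant greater than $d$ on $A_0$. It follows that $A_0$ is closed as well as open in $D$, so $A_0=D$.

\emph{Step 3: $\Gamma$ is connected.} Suppose not. Then the external pairs form a connected graph on $I$. We claim that there is a nonparallel external pair $e$ such that
\begin{equation}\label{eq:kappa}
e'\text{ internal and }\ell_{e'}=\kappa\ell_e\quad\Longrightarrow\quad|\kappa|\ge1 .
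\end{equation}
Note that $\ell_{e'}=\kappa\ell_e$ gives $\Delta_{e'}=\kappa\Delta_e$, on setting $a=(1,\dots,1)$.

If there are at least two blocks, some external pair $e$ joins different blocks, and it is nonparallel. In the block coordinates $\ell_e$ has exactly two nonzero coefficients, both of modulus one. A proportional $\ell_{e'}$ must join the same two blocks, so $|\kappa|=1$.

If there is one block, let $e$ minimize $|\Delta_e|$ among the nonparallel external pairs. Such pairs exist because $q$ is not parallel. Let $e'=(j,k)$ be internal, with heading difference $\phi\in[-\pi,\pi]$. Here $\phi\neq0$, since $\ell_{e'}\ne0$. The motion $q_kq_j^{-1}$ carries the component of $j$ onto itself, so the set of headings in that component is invariant under rotation by $\phi$. Given an agent in another component, one of these headings differs from its heading by an angle in $(0,|\phi|]$. Hence $|\Delta_e|\le|\Delta_{e'}|$, which proves \eqref{eq:kappa}.

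Since $d<w$, a disc of radius $w+|\Delta_e|$ is not contained in a closed disc of radius $d+|\Delta_e|$. So there is $b\in\mathbb C$ with
\[
|b|>d+|\Delta_e|,\qquad |\tau_e+b|<w+|\Delta_e| .
\]
On the hyperplane $\ell_e=b$, each internal form proportional to $\ell_e$ satisfies
\[
|\ell_{e'}|=|\kappa||b|>|\kappa|d+|\Delta_{e'}|\ge d+|\Delta_{e'}| .
\]
The other internal forms are nonconstant on this hyperplane, and can all be made large at once. So the hyperplane meets $D=A_0$. There $e$ is a link, contrary to Step 2.

\emph{Step 4: conclusion.} Since $\Gamma$ is connected, two distinct agents in one block would give a symmetry of $q$ by (ii). So the blocks are single agents and the headings of $q$ are distinct. Moreover $A_0=D$ consists of all safe states with these headings.

Place the centers in order on a line, with consecutive gaps in $(d,w)$. By the triangle inequality for the $x_k$, all gaps exceed $d$. So the states of $A_0$ with a single cluster form a nonempty open set, and by Step 1 one of them lies in $O$. It is not symmetric, so it lies in $\Lambda$. By Lemma~\ref{lem:local}, $O$ is open.
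\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

The symmetric states and the rigid states are closed in $\Omega$. They are invariant under $X$ and $Y$ by the arguments of Sections 2.2 and 3. This gives the last assertion, and shows that $\Omega^*$ is open and is a union of orbits of $\{X,Y\}$.

Each of these orbits contains a nonparallel state. Indeed, if $q$ is parallel but not rigid, then $g_j(\Phi_tq)\ne g_k(\Phi_tq)$ for some $j,k,t$, and the flow of $Y$ from $\Phi_tq$ separates the two headings. By Lemma~\ref{lem:global}, every orbit in $\Omega^*$ is open.

It remains to show that $\Omega^*$ is connected. Its nonparallel states are dense in it. For fixed headings the safe centers form a connected set, by the scaling argument of Step 2.

Let $n\ge3$, and fix centers $p^\circ$ whose mutual distances are distinct and exceed $d+2$. Every state with these centers is safe. None is symmetric, since a symmetry would preserve every pair of agents and hence fix every agent. At fixed headings the symmetric states therefore lie in finitely many proper complex affine subspaces. So every nonparallel state of $\Omega^*$ can be joined within $\Omega^*$ to the state with the same headings and centers $p^\circ$. These states form a connected set, because the diagonal has codimension at least two in the torus of headings.

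Let $n=2$. A state is symmetric exactly when $x_1=-x_2$. The nonparallel states of $\Omega^*$ form two connected sets, according to the sign of $\sin(\theta_2-\theta_1)$. They are joined through a parallel state with $d<\rho_{12}<w$ and $\rho_{12}\neq r_0$, which is not rigid.

Hence $\Omega^*$ is a single open orbit, and Lemma~\ref{lem:switch} completes the proof. \qed

\section{Barrier avoidance and feedback control laws}

Theorem~\ref{thm:main} prescribes the ends of a maneuver. We now prescribe the route as well, and then give a formula for the signal.

\subsection{Barrier avoidance}

\begin{theorem}\label{thm:path}
Let $\gamma:[0,1]\to\Lambda$ be continuous and let $\delta>0$. If $\beta=0$, assume also that all links along $\gamma$ are oblique. Then a signal with finitely many switches between $\lambda_0$ and $\lambda_1$ steers $\gamma(0)$ exactly to $\gamma(1)$ within $\Omega$. It can be chosen so that, for a nondecreasing function $\sigma(t)$ running from $0$ to $1$ with jumps smaller than $\delta$, each center $p_k(t)$ stays within $\delta$ of the $k$th center of $\gamma(\sigma(t))$.
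\end{theorem}

\begin{proof}
First, $\Lambda$ is open. Suppose states outside $\Lambda$ converge to $q\in\Omega$. Along a subsequence, rigid motions carry the cluster of $k$ onto that of $l$ by a fixed bijection, with $k\mapsto l\ne k$. Links of $q$ persist nearby, and rigid motions preserve gaps. So the limiting motion maps the cluster of $k$ at $q$ into that of $l$, and its inverse does the reverse. Thus $q\notin\Lambda$.

Next, let $q$ be a point of $\gamma$, and let $\Omega'$ contain $q$. We claim that the orbit of $q$ under $\{X,Y\}$ in $\Omega'$ is open. For $\beta=0$ this follows from Lemma~\ref{lem:local}. For $\beta\ne0$, Lemma~\ref{lem:common} and \eqref{eq:virial} show that the orbit contains states arbitrarily near $q$ with no parallel link. Such states lie in $\Lambda$, and Lemma~\ref{lem:local} applies to them.

Divide $[0,1]$ into short intervals on which $\gamma$ stays within $\delta$ of its initial value, in the flat metric of the coordinates $(p,\theta)$. For each piece, take $\Omega'$ to be the set of safe states within $\delta$ of the $\Phi$-orbit of that value. The piece is connected and covered by open orbits, so it lies in one orbit. Lemma~\ref{lem:switch} joins its ends within $\Omega'$, and we concatenate the signals.
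\end{proof}

In the original units, each agent stays within $1/s+\delta$ of its prescribed path. The swarm therefore avoids all barriers, convex or not, that are farther than this from the paths. Clusters may split and merge along $\gamma$. For a parallel state, membership in $\Lambda$ says only that no cluster is a translate of another. Some condition of this kind is needed, since congruent clusters remain congruent as long as neither meets other agents.

\subsection{An explicit feedback law}

We again take $s=1$, and now allow $\lambda$ to vary continuously. Let $\Lambda_1$ be the open set of safe states in which every agent $k$ has an oblique link whose pose $R_{kj}$ belongs to no other ordered pair. Almost every safe state without isolated agents is of this kind. There $S_{R_{kj}}=\{k\}$, so $V(q)=\g^n$ by Lemma~\ref{lem:sep}. In the coordinates $(p,\theta)$, the Gramian
\[
M(q)=\int_0^{2\pi}Y_t(q)Y_t(q)^{\mathsf T}dt
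\]
is therefore invertible, and we can use the usual minimum energy control. Given the state $q$ at the start of a period and a nearby waypoint $q^+$, the operator broadcasts
\begin{equation}\label{eq:fb}
\lambda(t)=\tfrac12-\tfrac12\,Y_t(q)^{\mathsf T}M(q)^{-1}(q^+-q),\qquad0\le t<2\pi .
\end{equation}

\begin{proposition}\label{prop:fb}
For each compact $Q\subset\Lambda_1$ there are $C,\delta_0>0$ with the following property. If $q^+\in Q$ and $|q^+-q|\le\delta_0$, then \eqref{eq:fb} takes values in $[0,1]$, the swarm stays in $\Omega$, and after one period it is within $C|q^+-q|^2$ of $q^+$.
\end{proposition}

\begin{proof}
The rotating state $\tilde q(t)=\Phi_{-t}q(t)$ satisfies $\dot{\tilde q}=v(t)Y_t(\tilde q)$. On a compact neighborhood of $Q$, the matrix $M^{-1}$, the fields $Y_t$ and their derivatives are bounded. So $v$ and $\tilde q-q$ are $O(|q^+-q|)$, which gives the first two claims. Then
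\[
q(2\pi)=q+\int_0^{2\pi}v(t)Y_t(q)\,dt+O(|q^+-q|^2)=q^++O(|q^+-q|^2).\qedhere
\]
\end{proof}

Take waypoints in $Q$ at spacing at most $\delta=\min(\delta_0/2,1/(8C))$, and suppose that noise displaces the state by at most $\delta/2$ per period. An error of at most $\delta$ is followed by an error of at most $4C\delta^2+\delta/2\le\delta$. So the swarm tracks the waypoints for as long as required. Without noise, repeating the last waypoint gives quadratic convergence to it.

The fields $Y_t$ do not change when clusters are translated separately, provided the gaps between clusters stay above $w+1$, say. The constants are then independent of the translations. Such clusters can thus be carried along independent paths of length at most $\ell$ in time $O(1+\ell)$, which is the best possible order at unit speed.

\section{Discussion}

A single homotopy parameter, switched between two values, controls every position and heading of a locally coupled swarm. This removes both limitations noted in \cite{MS05}. Separated clusters can be reunited without global coupling, and no agent is a leader. The law does not depend on $n$, so Theorem~\ref{thm:main} applies again to the remaining agents if some are removed. For $\beta\ne0$, the only safe states left out are those that no anonymous local law can leave.

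There are limitations. The operator must know the state of the swarm, as is unavoidable if particular anonymous agents are to reach particular places. The operator must also know the barriers, whereas the second law of \cite{MS05} senses them. Theorems \ref{thm:main} and \ref{thm:path} give no bound on the duration or on the number of switches, and the constants of Proposition~\ref{prop:fb} may deteriorate quickly as $n$ grows. We make no claim about the long time behavior of the swarming law when $\lambda$ is held at zero.

The proof uses values of $\lambda$ on both sides of $\frac12$, so the coupling must sometimes be reversed, if only slightly. It would be useful to know what can be reached when the coupling can only be weakened. Bounds on the steering time in terms of $n$, and an extension to three dimensions, also remain open.

\begin{thebibliography}{99}

\bibitem{MS05} D.~S. Morgan, I.~B. Schwartz, Dynamic coordinated control laws in multiple agent models, arXiv:nlin/0510041 (2005).

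\bibitem{JK04} E.~W. Justh, P.~S. Krishnaprasad, Equilibria and steering laws for planar formations, Systems and Control Letters 52 (2004) 25--38.

\bibitem{BOBM14} A.~Becker, C.~Onyuksel, T.~Bretl, J.~McLurkin, Controlling many differential-drive robots with uniform control inputs, Int. J. Robotics Research 33 (2014) 1626--1644.

\bibitem{BHWRM13} A.~Becker, G.~Habibi, J.~Werfel, M.~Rubenstein, J.~McLurkin, Massive uniform manipulation: controlling large populations of simple robots with a common input signal, Proc. IEEE/RSJ Int. Conf. on Intelligent Robots and Systems (2013).

\bibitem{LZP22} S.~Li, M.~\v{Z}efran, I.~Paprotny, Group-based control of large-scale micro-robot swarms with on-board physical finite-state machines, arXiv:2208.08614 (2022).

\bibitem{JCX26} S.~Jang, S.~Ceron, W.~Xiao, Per-agent-safe navigation of globally driven robot collectives via affine field design, arXiv:2611.17859 (2026).

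\bibitem{SD20} M.~Salehizadeh, E.~Diller, Three-dimensional independent control of multiple magnetic microrobots via inter-agent forces, Int. J. Robotics Research 39 (2020).

\bibitem{DG22} J.~Dorsz, O.~Glass, Exact controllability of the vortex system by means of a single vortex, arXiv:2209.06483 (2022).

\bibitem{MNR26} L.~Mertz, V.~Nersesyan, M.~Rissel, Controllability and exponential mixing in singular interacting particle systems, arXiv:2607.08435 (2026).

\bibitem{AL24} A.~Agrachev, C.~Letrouit, Generic controllability of equivariant systems and applications to particle systems and neural networks, arXiv:2404.08289 (2024).

\bibitem{SY99} I.~Suzuki, M.~Yamashita, Distributed anonymous mobile robots: formation of geometric patterns, SIAM J. Comput. 28 (1999) 1347--1363.

\bibitem{SPL07} R.~Sepulchre, D.~A. Paley, N.~E. Leonard, Stabilization of planar collective motion: all-to-all communication, IEEE Trans. Automat. Control 52 (2007) 811--824.

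\bibitem{PSBF07} L.~Pallottino, V.~G. Scordio, A.~Bicchi, E.~Frazzoli, Decentralized cooperative policy for conflict resolution in multivehicle systems, IEEE Trans. Robotics 23 (2007) 1170--1183.

\bibitem{Su73} H.~J. Sussmann, Orbits of families of vector fields and integrability of distributions, Trans. Amer. Math. Soc. 180 (1973) 171--188.

\bibitem{Ju97} V.~Jurdjevic, Geometric Control Theory, Cambridge Univ. Press, 1997.

\bibitem{Su76} H.~J. Sussmann, Some properties of vector field systems that are not altered by small perturbations, J. Differential Equations 20 (1976) 292--315.

\bibitem{SGP03} I.~Stewart, M.~Golubitsky, M.~Pivato, Symmetry groupoids and patterns of synchrony in coupled cell networks, SIAM J. Appl. Dyn. Syst. 2 (2003) 609--646.

\end{thebibliography}
\end{document}
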